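\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,textwidth=468pt,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\mathrm{gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
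\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\title{Model Theory of Large Power Maps on the Complex Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the complex field with the map $x\mapsto x^n$ as $n$ tends to infinity. We prove a convergence law: the set of exponents $n$ for which a given first-order sentence holds agrees with a periodic set, apart from $O_\varepsilon(N^\varepsilon)$ exceptions up to $N$. We characterize the corresponding limit structures, axiomatize their theories, and show that these theories are superstable and are classified by the profinite limit of $n$. Finiteness of the exceptional sets is shown to be equivalent to a Schanuel inequality, which would follow from the Zilber--Pink conjecture for tori.
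\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The subject of this paper is the first-order theory of the power map $x\mapsto x^n$ on the complex field, for large $n$.

Let $L_\theta$ be the language of rings with a unary function symbol $\theta$, and let $\CC_n$ be the complex field with $\theta(x)=x^n$. For a single $n$, nothing is added to the field. A single $L_\theta$-sentence, however, speaks about all $n$ at once. It is a statement about polynomial equations in which the exponent is a symbol, with arbitrary quantifiers and arbitrary nesting, as in $(x^n+1)^n=x+y^n$. Its truth value can depend on $n$: the sentence $\exists x: x^2+x+1=0\wedge\theta(x)=x^2$ holds exactly when $n\equiv2\pmod 3$. The problem is to describe the sets $\{n:\CC_n\models\phi\}$, that is, to find the theories of the ultraproducts of the $\CC_n$.

For a sentence $\sum_i a_i\theta(\alpha_i)=0$ with complex parameters, the answer is the Skolem--Mahler--Lech theorem: the set is periodic up to finitely many exceptions. Equations with an unknown base and a varying exponent have been studied in diophantine geometry \cite{AMZ17} and in computer algebra \cite{Yok04}. Complete limit theories are known for other families of structures, among them finite fields (Ax \cite{Ax68}), Frobenius maps (Hrushovski \cite{Hru22}) and generic polynomials of growing degree (Koiran \cite{Koi05}). Ultraproducts of power maps were considered by d'Elb\'ee \cite{dEl25}, who showed that they do not satisfy the theory $\mathrm{ACFH}$ of a generic multiplicative endomorphism and raised the problem of finding a theory that fits them. We know of no earlier description of the theory of any non-principal ultraproduct of the $\CC_n$.

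The closest results concern a fixed irrational exponent, for which the power map is many-valued. Zilber \cite{Zil03} constructed superstable fields with raising to powers. Bays, Kirby and Wilkie \cite{BKW10} proved the required Schanuel property for generic exponents, and Gallinaro \cite{Gal23} proved the required existence of solutions, using tropical geometry. The form of our axioms, including the words \emph{free} and \emph{rotund}, comes from this line of work and from \cite{Zil05}. The proofs do not carry over. An individual integer exponent has no Schanuel property, and the graph of $x\mapsto x^n$ is closed, so arguments based on density are not available.

Our argument has parallels with Chini's analysis of generic vector space endomorphisms \cite{Chi25}. There an existential condition is split into a formula in placeholders for $x,\theta(x),\dots$ that forces no linear dependence, and a system of equations. A change of variables puts the system into a normal form controlled by a degree, and the system is then solved at a generic point. A definability condition, called (H4), makes the resulting description first-order. In our setting the endomorphism is given in advance, so that solutions have to be found and cannot be adjoined. The main step is a normal form for nonlinear systems (Proposition \ref{prop_normal}), which is loosely analogous to the Smith normal form used in \cite{Chi25} and lets us solve the equations one at a time. The complex power maps are not considered in \cite{Chi25}. A remark there concerns power maps on $\overline{\mathbb F}_p$, which we do not treat.

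We turn to the results. Call $S\subseteq\NN$ \emph{periodic} if it is a union of residue classes modulo some integer, and \emph{thin} if $|S\cap[1,N]|=O_\varepsilon(N^\varepsilon)$ for every $\varepsilon>0$.

\begin{theoremi}[Theorem \ref{thm_law}]
For every $L_\theta$-sentence $\phi$ with parameters in $\CC$, the set $\{n:\CC_n\models\phi\}$ differs from a periodic set by a thin set.
\end{theoremi}

\noindent In particular this set has a rational density, both in the integers and relative to the primes. Theorem A follows from a description of the limit structures.

\begin{theoremi}[Theorems \ref{thm_char} and \ref{thm_axioms}, Corollary \ref{cor_superstable}]
Let $\UU$ be an ultrafilter on $\NN$ that contains no thin set, and let $\lambda\in\widehat\ZZ$ be the limit of $n$ along $\UU$. Let $(F,\theta)$ be an $\aleph_1$-saturated algebraically closed field of characteristic $0$ with a multiplicative endomorphism. Then $(F,\theta)\equiv\prod_n\CC_n/\UU$ if and only if:
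\begin{enumerate}[(i)]
\item $\theta(\zeta)=\zeta^\lambda$ for every root of unity $\zeta$;
\item $\td(x,\theta(x))\geq k$ whenever $x_1,\dots,x_k$ are multiplicatively independent;
\item every free and rotund variety of dimension $k$ in $(F^\times)^k\times(F^\times)^k$ contains generic points of the form $(x,\theta(x))$; and
\item there are generic elements over countable subfields.
\end{enumerate}
These conditions can be replaced by first-order axioms, and the theory is superstable.
\end{theoremi}

\noindent The precise meaning of (iii) and (iv) is given in Definition \ref{def_rich}. We are not able to replace ``thin'' by ``finite'' unconditionally. The thin sets enter only through (ii), which we prove by the point counting method of Pila and Zannier \cite{PZ08}, and this is the only obstruction:

\begin{theoremi}[Theorem \ref{thm_all}]
The exceptional set in Theorem A can be taken finite for every $\phi$ if and only if every non-principal ultraproduct of the $\CC_n$ satisfies (ii). This is the case if the Zilber--Pink conjecture holds for tori.
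\end{theoremi}

\section{Preliminary Results}

\noindent All fields have characteristic $0$. We write $G$ for the multiplicative group $\mathbb G_m$. Varieties are closed subvarieties of a power of $G$ over an algebraically closed field, and $\dim_p$ denotes local dimension at $p$. For a subtorus $H\leq G^m$ we fix a surjective monomial map $\pi_H$ with kernel $H$. For a $k$-tuple $x$ and $\chi\in\ZZ^k$ we put $x^\chi:=\prod_i x_i^{\chi_i}$. For a subgroup $\Lambda\leq\ZZ^k$ we put $x^\Lambda:=(x^\chi:\chi\in\Lambda)$, and for an integer matrix $M$ we let $x^M$ be the tuple of monomials given by its rows.

\subsection{Ax's theorem for powers}

\begin{lemma}\label{lem_growth}
Let $U$ be a finite-dimensional $\QQ$-subspace of a $\QQ[t]$-module, and let $\ell$ be the rank of the submodule generated by $U$. Then $\dim(U+tU)\geq\dim U+\ell$.
\end{lemma}
\begin{proof}
Put $U_m:=U+tU+\dots+t^mU$. Multiplication by $t$ maps $U_m/U_{m-1}$ onto $U_{m+1}/U_m$. Hence $(m+1)\ell\leq\dim U_m\leq\dim U+m(\dim U_1-\dim U)$ for all $m$.
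\end{proof}

\begin{fact}[{\cite[Theorem 3]{Ax71}}]\label{fact_ax}
Let $(L,\partial)$ be a differential field with field of constants $C$. Let $r\geq1$, and let $w\in(L^\times)^r$ and $z\in L^r$ satisfy $\partial w_i/w_i=\partial z_i$. If $z$ is $\QQ$-linearly independent modulo $C$, then $\td(z,w/C)\geq r+1$.
\end{fact}

\noindent The following consequence is familiar from the work on raising to powers.

\begin{lemma}\label{lem_ax}
Let $(L,\partial)$ be a differential field with field of constants $C$, and let $t\in C$ be transcendental over $\QQ$. Suppose that $x,y\in(L^\times)^k$ satisfy $\partial y_i/y_i=t\,\partial x_i/x_i$, and put $\Lambda:=\{\chi\in\ZZ^k:x^\chi\in C\}$. Then $y^\Lambda\subseteq C$, and every subfield $E\not\subseteq C$ of $L$ that contains $x$ and $y$ satisfies
$$\td(E/C)\geq k-\rk\Lambda+1.$$
\end{lemma}
\begin{proof}
The first assertion is clear. So is the second if $\rk\Lambda=k$, because $C$ is algebraically closed in $L$. Otherwise let $U$ be the $\QQ$-span of the $\partial x_i/x_i$, so that $\dim U=k-\rk\Lambda>0$. Let $\ell$ be the dimension of the $\QQ(t)$-span of $U$. Without adding constants, adjoin primitives $\zeta_1,\dots,\zeta_\ell$ of a basis of this span. Choose a subtuple $w$ of $(x,y)$ whose logarithmic derivatives form a basis of $U+tU$. These have primitives $z$ in the $\QQ(t)$-span of the $\zeta_i$. By Fact \ref{fact_ax} and Lemma \ref{lem_growth},
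$$\td(w/C)+\ell\geq\td(z,w/C)\geq\dim(U+tU)+1\geq\dim U+\ell+1.\qedhere$$
\end{proof}

\subsection{Intersections with cosets}

\begin{fact}[Weak CIT; \cite{Zil02}, {\cite[Theorem 4.6]{Kir09}}]\label{fact_wcit}
Let $(W_b)$ be an algebraic family of irreducible subvarieties of $G^m$. There are finitely many proper subtori of $G^m$ with the following property. If $J$ is a subtorus and $Y$ is an irreducible component of some $W_b\cap pJ$ with $\dim Y>\dim W_b+\dim J-m$, then $Y$ lies in a coset of one of them.
\end{fact}

\begin{lemma}\label{lem_typical}
Let $(W_b)$ be an algebraic family of subvarieties of $G^m$. There is a finite set $\Hh$ of subtori such that, whenever $J$ is a subtorus and $p\in Y\subseteq W_b\cap pJ$ with $Y$ irreducible, some $H\in\Hh$ satisfies $Y\subseteq pH$ and
$$\dim Y\leq\dim_p(W_b\cap pH)+\dim(J\cap H)-\dim H.$$
\end{lemma}
\begin{proof}
We use induction on $m$. We may assume that $Y$ is a component of $W'\cap pJ$, where $W'$ is a component of $W_b$. If $\dim Y\leq\dim W'+\dim J-m$, take $H=G^m$. Otherwise $Y\subseteq pH_0$ for one of the tori given by Fact \ref{fact_wcit} for the family of components. Apply the induction hypothesis inside $H_0$ to the family of all $p^{-1}W_b\cap H_0$ and the identity component of $J\cap H_0$.
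\end{proof}

\noindent For irreducible $W\subseteq G^m$, let $W^\circ$ be the set of those $p\in W$ with
$$\dim_p(W\cap pJ)=\dim W-\dim\pi_J(W)\quad\text{for every subtorus }J.$$
By the fibre dimension theorem, $W^\circ$ contains the generic points of $W$. The next statement plays the role of (H4).

\begin{corollary}\label{cor_H4}
Let $(W_b)$ be an algebraic family of irreducible varieties. The sets $W_b^\circ$ are uniformly constructible. The function $J\mapsto\dim\pi_J(W_b)$ has finitely many possibilities, each of which occurs on a constructible set of parameters $b$.
\end{corollary}
\begin{proof}
For all $p\in W_b$ and all $J$ we have
$$\dim_p(W_b\cap pJ)=\max_{H\in\Hh}\big(\dim_p(W_b\cap pH)+\dim(J\cap H)-\dim H\big).$$
Here $\leq$ is Lemma \ref{lem_typical}, and $\geq$ is the dimension theorem in the smooth variety $pH$. So the left side, as a function of $J$, is determined by finitely many constructible functions of $(b,p)$.
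\end{proof}

\subsection{Degrees of monomial maps}

\noindent Let $W\subseteq G^m$ be irreducible of dimension $k$ over an algebraically closed field $F$, which we regard as trivially valued. The tropical variety of $W$ is a rational fan of pure dimension $k$ with positive integer weights. Let $\Sigma(W)$ be the finite set of linear spans of its maximal cones. For $\sigma\in\Sigma(W)$, let $V_\sigma$ be a matrix whose columns are a basis of $\sigma\cap\ZZ^m$. The \emph{degree} of a map $W\to G^k$ is taken to be $0$ if the map is not dominant.

\begin{fact}[\cite{BG84}, \cite{ST08}; see also \cite{MS15}]\label{fact_trop}
Let $p$ be a generic point of $W$.
\begin{enumerate}[(i)]
\item A rational subspace $\sigma$ of dimension $k$ lies in $\Sigma(W)$ if and only if there is a valuation $v$ on $F(p)$, trivial on $F$, with $\{\chi:v(p^\chi)=0\}=\sigma^\perp\cap\ZZ^m$.
\item Let $M$ be an integer $k\times m$ matrix and put $\|M\|:=\max_{\sigma\in\Sigma(W)}|\det(MV_\sigma)|$. The degree of $p\mapsto p^M$ on $W$ lies between $\|M\|$ and $\omega\|M\|$, where $\omega$ is the sum of the weights.
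\item The weighted tropical variety is unchanged by extending $F$ and is compatible with products. In an algebraic family over an irreducible base, it is constant on a dense open subset of the base.
\end{enumerate}
\end{fact}

\noindent Part (ii) comes from the formula of Sturmfels and Tevelev, which expresses the degree as the weighted sum of the numbers $|\det(MV_\sigma)|$ over the cones whose image contains a given generic vector. The last assertion of (iii) follows by spreading out a tropical compactification of the generic fibre.

\subsection{Rational points and torsion points}

\begin{fact}[{\cite[Corollary 7.2]{HP16}}, refining \cite{PW06}]\label{fact_count}
Let $Z\subseteq\RR^a\times\RR^b$ be definable in $\RR_{\mathrm{an},\exp}$ and let $\varepsilon>0$. There is a constant $c$ with the following property. Suppose that for some $N\geq1$ there are more than $cN^\varepsilon$ points $z$ such that $(q,z)\in Z$ for some $q\in\ZZ^a$ with $|q|\leq N$. Then there is a real analytic path $s\mapsto(q(s),z(s))$ in $Z$, defined on an open interval, with $q$ semialgebraic and $z$ non-constant.
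\end{fact}

\begin{fact}[\cite{Lau84}]\label{fact_laurent}
The torsion points of a proper subvariety of $G^m$ lie in a finite union of proper algebraic subgroups.
\end{fact}

\section{Characterization of the Limit Structures}

\subsection{Predimension}

\noindent A \emph{$\theta$-field} is an algebraically closed field $F$ with an endomorphism $\theta$ of $F^\times$, extended by $\theta(0)=0$. On the group $\mu$ of roots of unity, $\theta$ acts by an exponent $\lambda(F)\in\widehat\ZZ$. Tuples are finite and have non-zero entries.

A \emph{domain} is a divisible subgroup $D$ of $F^\times$ that contains $\mu$. We write $\langle D,x\rangle$ for the smallest domain containing $D$ and $x$, and $\QQ_D$ for the field generated by $D\cup\theta(D)$. Let $\ld(x/D)$ be the rank of the subgroup of $F^\times/D$ generated by $x$, and call $x$ \emph{independent} over $D$ if this is the length of $x$. Define
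$$\delta(x/D):=\td(x,\theta(x)/\QQ_D)-\ld(x/D).$$
This depends only on $X=\langle D,x\rangle$, so we also write $\delta(X/D)$. The function $\delta$ is additive in towers. For a domain $D'\supseteq D$ we have $\ld(X/D')=\ld(X/X\cap D')$, and therefore
\begin{equation}\label{eq_submod}
\delta(X/D)\geq\delta(X/D')+\delta(X\cap D'/D).
\end{equation}

\begin{definition}
A domain $D$ is \textbf{strong} if $\delta(x/D)\geq0$ for all tuples $x$ in $F$. A subfield $A$ is \textbf{closed} if it is algebraically closed, $\theta(A)\subseteq A$, and $A^\times$ is strong. We then write $A$ for the domain $A^\times$.
\end{definition}

\noindent Thus condition (ii) of Theorem B says that $\mu$ is strong.

\begin{lemma}\label{lem_strong}
Suppose that $\mu$ is strong, and let $D$ be a strong domain.
\begin{enumerate}[(i)]
\item Unions of chains and finite intersections of strong domains are strong.
\item If $\delta(x/D)\leq\delta(x,z/D)$ for all $z$, then $\langle D,x\rangle$ is strong. In particular this holds if $\delta(x/D)=0$, and every tuple lies in a strong domain of finite rank over $D$.
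\item If $a\notin D$ is non-zero and algebraic over $\QQ_D$, then $\theta(a)$ is transcendental over $\QQ_D$ and $\delta(a/D)=0$.
\item Every infinite subset of $F$ lies in a closed subfield of the same cardinality.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from finite character and two applications of \eqref{eq_submod}. Part (ii) is additivity, and (iii) follows from $\delta(a/D)\geq0$. For (iv), iterate (ii) and (iii) and take unions.
\end{proof}

\subsection{Ultraproducts of power maps}

\noindent Let $\UU$ be a non-principal ultrafilter on $\NN$. We put $K_\UU:=\prod_n\CC_n/\UU$, and write $K$ when $\UU$ is fixed. This is an $\aleph_1$-saturated $\theta$-field. It satisfies $\theta(x)=x^\nu$, where $\nu$ is the nonstandard integer represented by $(n)_n$. As an element of $K$, $\nu$ is transcendental over $\QQ$. The exponent $\lambda(K)$ is the limit of $n$ along $\UU$ in $\widehat\ZZ$. ``Almost all $n$'' refers to $\UU$ from now on. We call $\UU$ \emph{generic} if it contains no thin set.

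\begin{lemma}\label{lem_generic}
Let $k_n\subseteq\CC$ be countable algebraically closed fields and let $D\subseteq\prod_nk_n/\UU$ be a strong domain. For each $n$ let $c_{1,n},\dots,c_{r,n}\in\CC$ be algebraically independent over $k_n$, and let $c\in K^r$ be the tuple they represent. Then every tuple $z$ in $K$ satisfies
$$\delta(c,z/D)\geq r\qquad\text{and}\qquad\td(c,z,\theta(z)/\QQ_D)\geq\ld(z/D)+r.$$
\end{lemma}
\begin{proof}
Let $r=1$. Choose derivations of $\CC$ that vanish on $k_n$ and send $c_{1,n}$ to $1$, and let $\partial$ be their ultraproduct. Its field of constants $C$ contains $\QQ_D$ and $\nu$, and $\partial\theta(x)/\theta(x)=\nu\,\partial x/x$. Let $x$ be a $k$-tuple, independent over $D$, with $\langle D,x\rangle=\langle D,c,z\rangle$. Not all entries of $x$ lie in $C$. With $\Lambda$ as in Lemma \ref{lem_ax}, we get $\td(x,\theta(x)/C)\geq k-\rk\Lambda+1$. Since $D$ is strong, the elements $x^\Lambda,\theta(x)^\Lambda$ of $C$ have transcendence degree at least $\rk\Lambda$ over $\QQ_D$. Hence $\delta(x/D)\geq1$.

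It follows that $\delta(c_1/D)=1$ and that $\langle D,c_1\rangle$ is strong, so the first inequality follows by induction on $r$. The second follows from the first, because $\theta(c)$ has transcendence degree at most $\ld(c/\langle D,z\rangle)$ over $\QQ_D(z,\theta(z))$.
\end{proof}

\subsection{The characterization}

\noindent We now describe the conditions on $(x,\theta(x))$ that should have solutions. The second block of coordinates consists of placeholders for $\theta(x)$.

\begin{definition}
Let $k\geq1$, let $W\subseteq G^k\times G^k$ be irreducible and defined over an algebraically closed field $A$, and let $(x,y)$ be a generic point of $W$ over $A$. We call $W$
\begin{enumerate}[(i)]
\item \textbf{free} if $x^\chi\notin A$ for all non-zero $\chi\in\ZZ^k$;
\item \textbf{rotund} if $\td(x^\Lambda,y^\Lambda/A)\geq\rk\Lambda$ for all $\Lambda\leq\ZZ^k$;
\item \textbf{admissible} if it is free, rotund and of dimension $k$.
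\end{enumerate}
\end{definition}

\noindent Freeness concerns the first block only, so equations such as $y_1=x_2$ or $y_1=1$ are allowed. If $A$ is closed, $x$ is independent over $A$ and $\delta(x/A)=0$, then the locus of $(x,\theta(x))$ over $A$ is admissible.

\begin{definition}\label{def_rich}
A $\theta$-field $F$ is \textbf{rich} if the following hold.
\begin{enumerate}[(R1)]
\item The domain $\mu$ is strong.
\item If $A$ is a countable closed subfield and $W$ is admissible and defined over $A$, then there is $x$ in $F$ such that $(x,\theta(x))$ is a generic point of $W$ over $A$.
\item If $A$ is a countable closed subfield, then there is $c\in F^\times$ with $\delta(c,z/A)\geq1$ for all tuples $z$ in $F$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm_char}
Let $\UU$ be generic. An $\aleph_1$-saturated $\theta$-field $F$ is elementarily equivalent to $K_\UU$ if and only if $F$ is rich and $\lambda(F)=\lambda(K_\UU)$.
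\end{theorem}

\noindent The theorem rests on three propositions, which are proved in Section \ref{sec_proof}. An \emph{isomorphism} between domains $D$ and $D'$ of two $\theta$-fields is a bijection $f$ such that $d\mapsto f(d)$, $\theta(d)\mapsto\theta(f(d))$ extends to a field isomorphism $\QQ_D\to\QQ_{D'}$.

\begin{proposition}\label{prop_bnf}
Let $F$ and $F'$ be $\aleph_1$-saturated and rich. Every isomorphism between countable strong domains of $F$ and $F'$ is elementary.
\end{proposition}

\begin{proposition}\label{prop_schanuel}
If $\UU$ is generic, then $K_\UU$ satisfies (R1).
\end{proposition}

\begin{proposition}\label{prop_rich}
If $\UU$ is non-principal and $K_\UU$ satisfies (R1), then $K_\UU$ is rich.
\end{proposition}

\noindent These give ``$\Leftarrow$'' in Theorem \ref{thm_char}, since equality of the exponents provides an isomorphism between the groups of roots of unity. For ``$\Rightarrow$'' it remains to see that, among $\aleph_1$-saturated $\theta$-fields, richness depends only on the theory. We show this next.

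\subsection{First-order axiomatization}

\noindent For admissible $W$, put $S(W):=\{x_1:(x,\theta(x))\in W^\circ\}$. Consider the following statements.
\begin{enumerate}[(a)]
\item If $(x,\theta(x))\in W$, then $x^\chi=1$ for some $\chi\in\Xi_W$. Here $W\subseteq G^k\times G^k$ is defined over $\QQ$ with $\dim W<k$, and $\Xi_W$ is a finite set of non-zero vectors.
\item If $W$ is admissible and $W'\subsetneq W$ is a subvariety, then $W\setminus W'$ contains a point $(x,\theta(x))$.
\item If $W_1,\dots,W_r$ are admissible, then the complement of $\bigcup_iS(W_i)$ is infinite.
\end{enumerate}
By Corollary \ref{cor_H4}, both (b) and (c) are schemes of first-order sentences.

\begin{lemma}\label{lem_axioms}
An $\aleph_1$-saturated $\theta$-field is rich if and only if it satisfies (b), (c), and, for every $W$ as in (a), the sentence (a) for some choice of $\Xi_W$.
\end{lemma}
\begin{proof}
By saturation, (R1) is equivalent to the condition on (a). Assume that it holds. Then (R2) implies (b) by Lemma \ref{lem_strong}(iv), and (b) implies (R2) by saturation.

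Let $A$ be closed, let $W$ be admissible over $A$, and let $p=(x,\theta(x))\in W^\circ$. Let $J$ be the smallest subtorus such that $xJ$ is defined over $A$. Then $\dim J=\ld(x/A)$, and the coset $p(J\times J)$ is defined over $A$. By rotundity,
$$\td(p/A)\leq\dim_p\big(W\cap p(J\times J)\big)=k-\dim\pi_{J\times J}(W)\leq\dim J.$$
So $\delta(x/A)\leq0$. An element as in (R3) therefore lies outside $A$ and outside every such $S(W)$, which gives (c). Conversely, let $A$ be countable and closed. By (c) and saturation, some $c\notin A$ lies in no $S(W)$ with $W$ defined over $A$. If $\delta(c,z/A)=0$, choose $x$ independent over $A$ with $x_1=c$ and $\langle A,x\rangle=\langle A,c,z\rangle$. The locus $W$ of $(x,\theta(x))$ is admissible and $c\in S(W)$, a contradiction.
\end{proof}

\noindent This gives ``$\Rightarrow$'' in Theorem \ref{thm_char}, and also the following.

\begin{theorem}\label{thm_axioms}
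Let $\UU$ be generic. For a suitable choice of the sets $\Xi_W$, the theory of $K_\UU$ is axiomatized by the axioms of $\theta$-fields, the sentences describing $\lambda(K_\UU)$, and (a)--(c).
\end{theorem}

\begin{corollary}\label{cor_superstable}
If $\UU$ is generic, then $K_\UU$ is superstable.
\end{corollary}
\begin{proof}
Work in a sufficiently saturated model. It suffices to count types over a closed subfield $A$ of cardinality $\kappa\geq2^{\aleph_0}$. Every element outside $A$ is an entry of a tuple $x$, independent over $A$, with $\langle A,x\rangle$ strong. Choose compatible $m$-th roots $x_m$ of $x$, and let $W_m$ be the locus of $(x_m,\theta(x_m))$ over $A$. There are $\kappa$ possibilities for $W_1$ and then finitely many for each $W_m$, so $\kappa$ in total.

These data determine the type of $x$ over $A$. Indeed, by Lemma \ref{lem_strong}(i) and (iv), $A$ is the directed union of the countable closed subfields $A_0\subseteq A$ over which all $W_m$ are defined. For such $A_0$, \eqref{eq_submod} gives $\delta(x,z/A_0)\geq\delta(x,z/A)\geq\delta(x/A)=\delta(x/A_0)$ for all $z$. Hence $\langle A_0,x\rangle$ is strong, and Proposition \ref{prop_bnf} applies.
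\end{proof}

\subsection{The convergence law}

\begin{theorem}\label{thm_law}
For every $L_\theta(\CC)$-sentence $\phi$, the set $S_\phi:=\{n:\CC_n\models\phi\}$ differs from a periodic set by a thin set.
\end{theorem}
\begin{proof}
Let $k_0\subseteq\CC$ be the algebraic closure of the field generated by the parameters, and let $c$ be a transcendence basis of $k_0$. Let $\UU$ be generic and embed $k_0$ diagonally in $K_\UU$. Apply Lemma \ref{lem_generic} with $k_n=\overline\QQ$ and $D=\mu$. If $a$ is a multiplicatively independent tuple from $k_0$ that extends $c$, then $\delta(a/\mu)\geq|c|=\td(a)$. So $\theta(a)$ is algebraically independent over $k_0$, and $\delta(a/\mu)=|c|$. It follows that $k_0^\times$ is strong. It also follows that the identity of $k_0^\times$ is an isomorphism of domains between $K_\UU$ and $K_{\UU'}$ whenever $\UU'$ is generic and $\lambda(K_{\UU'})=\lambda(K_\UU)$. By Proposition \ref{prop_bnf}, the truth value of $\phi$ in $K_\UU$ depends only on $\lambda(K_\UU)$.

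The generic ultrafilters form a closed subset of $\beta\NN$, and $\UU\mapsto\lambda(K_\UU)$ is continuous. The generic ultrafilters that contain $S_\phi$ and those that do not thus have disjoint compact images in $\widehat\ZZ$. A clopen set separates these images, and it defines a periodic set $P$. No generic ultrafilter contains $S_\phi\mathbin\triangle P$. Since the thin sets form an ideal, $S_\phi\mathbin\triangle P$ is thin.
\end{proof}

\noindent We use the Zilber--Pink conjecture for tori in the following form. If $W\subseteq G^m$ is irreducible, is defined over $\overline\QQ$, and lies in no proper algebraic subgroup, then the points of $W$ that lie in algebraic subgroups of dimension less than $m-\dim W$ are not Zariski dense in $W$.

\begin{theorem}\label{thm_all}
The following are equivalent, and both follow from the Zilber--Pink conjecture for tori.
\begin{enumerate}[(i)]
\item Every $S_\phi$ differs from a periodic set by a finite set.
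\item $K_\UU$ satisfies (R1) for every non-principal $\UU$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given (ii), the preceding proof works with all non-principal ultrafilters and yields (i). Assume (i) and let $\UU$ be non-principal. No residue class is thin, so there is a generic $\UU'$ with $\lambda(K_{\UU'})=\lambda(K_\UU)$. By (i) we have $K_\UU\equiv K_{\UU'}$, so $K_\UU$ is rich by Theorem \ref{thm_char}. The last assertion is Remark \ref{rem_ZP} below.
\end{proof}

\section{Proof of the Characterization}\label{sec_proof}

\subsection{Back and forth}

\noindent A \emph{division system} for a tuple $a$ is a sequence $(a_m)_{m\geq1}$ with $a_1=a$ and $a_{ml}^{\,l}=a_m$. Together with a domain $D$, it generates the group $\langle D,a\rangle$. If $a$ is algebraically independent over a field, then the field type of a division system for $a$ over that field is uniquely determined.

\begin{proof}[Proof of Proposition \ref{prop_bnf}]
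We show that the isomorphisms between countable strong domains form a back-and-forth system. Let $f\colon D\to D'$ be one of them.

Suppose first that $a\notin D$ is non-zero and algebraic over $\QQ_D$. Extend the field isomorphism to the algebraic closures, and let $(a'_m)$ be the image of a division system $(a_m)$ for $a$. By Lemma \ref{lem_strong}(iii), $\theta(a)$ and $\theta(a'_1)$ are transcendental over $\QQ_D$ and $\QQ_{D'}$ respectively. So $a_m\mapsto a'_m$ extends $f$ to an isomorphism between strong domains. After countably many such steps, we may assume that $f$ is an isomorphism between countable closed subfields $A$ and $A'$.

Now let $a\in F\setminus A$. Suppose that $\delta(a,z/A)\geq1$ for all $z$, and choose $a'\in F'$ by (R3) for $A'$. Both $(a,\theta(a))$ and $(a',\theta(a'))$ are algebraically independent over the respective base, and both new domains are strong. Matching division systems extends $f$.

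Otherwise $a\in\langle A,x\rangle$, where $x$ is independent over $A$ and $\delta(x/A)=0$. Fix a division system $(x_m)$. The locus $W_m$ of $(x_m,\theta(x_m))$ over $A$ is admissible. By (R2), $f(W_m)$ has a generic point $(x',\theta(x'))$ over $A'$. For $l\mid m$, its $l$-th power is a generic point of $f(W_{m/l})$. By saturation there is a division system $(x'_m)$ in $F'$ such that every $(x'_m,\theta(x'_m))$ is generic in $f(W_m)$ over $A'$. Then $x_m\mapsto x'_m$ extends $f$, and both new domains are strong by Lemma \ref{lem_strong}(ii).
\end{proof}

\subsection{The Schanuel inequality}

\begin{proof}[Proof of Proposition \ref{prop_schanuel}]
Regard $K^\times$ as a $\ZZ[t]$-module in which $t$ acts as $\theta$, and let $\ell(a)$ be the rank of the submodule generated by a tuple $a$. We show that every multiplicatively independent $a\in(K^\times)^m$ satisfies
$$\delta'(a):=\td(a)+\ell(a)-m\geq0.$$
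This suffices. Given a multiplicatively independent $k$-tuple $x$, let $a$ be a maximal multiplicatively independent subtuple of $(x,\theta(x))$, of length $m$. Lemma \ref{lem_growth}, applied in $K^\times\otimes\QQ$, gives $m\geq k+\ell(a)$. Hence $\td(x,\theta(x))\geq m-\ell(a)\geq k$.

Suppose that $a$ is a counterexample with $m$ minimal, and let $W$ be its locus over $\overline\QQ$. Let $M(t)$ be a matrix over $\ZZ[t]$ with $r:=m-\ell(a)$ linearly independent rows and $a^{M(\nu)}=1$. For a subtorus $H$ with Lie algebra $\mathfrak h\subseteq\CC^m$, let $\kappa(H)$ be the dimension of the kernel of $M(t)$ on $\mathfrak h\otimes\CC(t)$. Then $\kappa(H)=\ell(a)-\ell(\pi_H(a))$. By minimality of $m$, all $p\in W^\circ$ and all $H\neq1$ satisfy
\begin{equation}\label{eq_negative}
\dim_p(W\cap pH)+\kappa(H)-\dim H=\delta'(a)-\delta'(\pi_H(a))<0.
\end{equation}
Take $\Hh$ from Lemma \ref{lem_typical} for $W$. Choose $t_0$ such that the kernel of $M(\tau)$ on $\mathfrak h$ has dimension $\kappa(H)$ for all $H\in\Hh$ and all real $\tau\geq t_0$.

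\begin{claim}
For every $\varepsilon>0$, the number of $p\in W^\circ(\CC)$ such that $p^{M(n)}=1$ for some integer $n\in[t_0,N]$ is $O(N^\varepsilon)$.
\end{claim}
\begin{proof}[Proof of the claim]
The set
$$Z:=\{(\tau,b,z)\in\RR\times\RR^r\times\CC^m:\tau\geq t_0,\ |\operatorname{Im}z_i|\leq\pi,\ e^z\in W^\circ,\ M(\tau)z=2\pi i\,b\}$$
is definable in $\RR_{\mathrm{an},\exp}$. Each point being counted gives an element $(n,b,\log p)$ of $Z$, where $b$ is integral and bounded by a polynomial in $N$. If the claim fails, Fact \ref{fact_count} gives an analytic path $(\tau,b,z)$ in $Z$ with $(\tau,b)$ semialgebraic and $z$ non-constant. We work in the differential field of meromorphic functions on its interval of definition.

Let $p$ be a value of $e^z$, let $Y$ be the Zariski closure of the path $e^z$, and let $J\neq1$ be the smallest subtorus with $Y\subseteq pJ$. Choose $H\in\Hh$ as in Lemma \ref{lem_typical}. Then $J\subseteq H$ and
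$$\dim Y\leq\dim_p(W\cap pH)+\dim J-\dim H.$$
The field $R:=\CC(\tau,b)$ has transcendence degree at most $1$ over $\CC$. The vector $z$ lies in a constant translate of $\mathfrak h$, and $M(\tau)z$ has entries in $R$. The kernel of $M(\tau)$ on $\mathfrak h\otimes R$ has dimension $\kappa(H)$, whether or not the function $\tau$ is constant. Thus $\td(z/\CC)\leq1+\kappa(H)$. By Fact \ref{fact_ax},
$$\dim J+1\leq\td(z,e^z/\CC)\leq1+\kappa(H)+\dim Y.$$
The last two displays contradict \eqref{eq_negative}.
\end{proof}

Write $M(t)=\sum_{i=0}^dM_it^i$. The common kernel of the $M_i$ is the Lie algebra of a subtorus $H$ with $\kappa(H)=\dim H$, so it is trivial by \eqref{eq_negative}. If $p^{M(n)}=1$ for $d+1$ values of $n$, then all $p^{M_i}$ are torsion by Vandermonde's determinant, and hence $p$ is torsion. With the claim, we conclude that the set of $n$ for which some non-torsion $p\in W^\circ(\CC)$ satisfies $p^{M(n)}=1$ is thin.

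Let $(a_n)$ represent $a$. For almost all $n$ we have $a_n\in W^\circ$ and $a_n^{M(n)}=1$. Since $\UU$ is generic, almost all $a_n$ are torsion points. As $\dim W<m$, Fact \ref{fact_laurent} puts $a$ in a proper algebraic subgroup. This contradicts the independence of $a$.
\end{proof}

\begin{remark}\label{rem_ZP}
Let $\UU$ be any non-principal ultrafilter, and let $a$, $W$ and $M$ be as above. For almost all $n$, the point $a_n\in W$ lies in an algebraic subgroup of dimension $\ell(a)<m-\dim W$. Under the Zilber--Pink conjecture, these points lie in a proper subvariety of $W$ defined over $\overline\QQ$, which is impossible. This way of deriving a Schanuel inequality goes back to \cite{Zil02}.
\end{remark}

\subsection{A normal form}

\noindent Let $W$ be an admissible variety over $K$, represented by complex varieties $W_n$. On $W_n$ we consider the functions
$$u_i:=y_i/x_i^n\qquad(1\leq i\leq k).$$
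We have to solve $u_1=\dots=u_k=1$. A change of coordinates $(x,y)\mapsto(x^P,y^P)$ with $P\in\mathrm{GL}_k(\ZZ)$ preserves both this problem and admissibility. We choose coordinates in which $x_1,\dots,x_j$ vary much more slowly than $u_j$ when the other $u_i$ are held fixed.

\begin{proposition}\label{prop_normal}
After a change of coordinates, there is an integer $\Phi\geq0$ with the following properties.
\begin{enumerate}[(i)]
\item For almost all $n$, the map $u=(u_1,\dots,u_k)$ has degree at least $n^\Phi/2$ on $W_n$.
\item Let $1\leq j\leq k$ and $\chi\in\ZZ^j\times\{0\}$. There is a constant $\gamma$ such that, for almost all $n$, the map $(u_1,\dots,u_{j-1},x^\chi,u_{j+1},\dots,u_k)$ has degree at most $\gamma n^{\Phi-1}$ on $W_n$.
\end{enumerate}
\end{proposition}

\noindent When $W$ is a subtorus, $\Phi$ is the degree of the determinant of a matrix over $\QQ[t]$. It is then the sum of the degrees of the Smith invariants, the quantity used in the Transformation Lemma of \cite{Chi25}. The use of integer levels to compute the degree of a determinant is a classical device; compare \cite{Mur95}.

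\begin{proof}
Let $(x,y)$ be a generic point of $W$ over $K$. A \emph{grading} is a choice of coordinates together with integers $l_1\leq\dots\leq l_k$. We give $x_i$ the \emph{level} $l_i$ and $y_i$ the level $l_i+1$. Let $E_l$ be the algebraic closure of the field generated over $K$ by the coordinates of level at most $l$. Put $e_l:=\td(E_l/E_{l-1})$, and let $E$ be the union of the $E_l$. Then $\sum_le_l=k$. Define
\begin{equation}\label{eq_Phi}
\Phi:=\sum_{l\in\ZZ}\big(\td(E_l/K)-|\{i:l_i<l\}|\big)=\sum_i(l_i+1)-\sum_ll\,e_l.
\end{equation}
Each term of the first sum is non-negative by rotundity. We fix a grading for which $\Phi$ is minimal.

Let $M(t)$ be the $k\times2k$ matrix whose rows are the exponent vectors of the formal monomials $y_i/x_i^t$. By Fact \ref{fact_trop}(iii), almost all $W_n$ have the same weighted tropical variety as $W$. By Fact \ref{fact_trop}(ii), it is therefore enough to study the degrees in $t$ of the determinants attached to the spaces $\sigma\in\Sigma(W)$.

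\emph{Step 1: proof of (ii).} The rows of $V_\sigma$ are indexed by the coordinates. By Fact \ref{fact_trop}(i) and Abhyankar's inequality, the rows of level at most $l$ have rank at most $\td(E_l/K)$. So the levels of any $k$ independent rows add up to at least $\sum_ll\,e_l$. Replace the $j$-th row of $M(t)$ by the exponent vector of $x_i$, where $i\leq j$, multiply by $V_\sigma$, and expand the determinant multilinearly. A term of degree $q$ in $t$ involves $k$ rows of $V_\sigma$ whose levels add up to
$$\sum_h(l_h+1)-q-(l_j+1-l_i).$$
If the term is non-zero, then \eqref{eq_Phi} gives $q\leq\Phi-1-(l_j-l_i)\leq\Phi-1$. Part (ii) follows by linearity in $\chi$.

\emph{Step 2: the graded variety is rotund.} Let $X_l$ be the locus over $E_{l-1}$ of the coordinates of level $l$. Let $W^\gr:=\prod_lX_l$, viewed over $E$ as an irreducible subvariety of $G^k\times G^k$ of dimension $k$.

Let $\Lambda\leq\ZZ^k$. Let $\Lambda_{\leq l}$ consist of the vectors in $\Lambda$ supported on $\{i:l_i\leq l\}$, and let $\Lambda_l$ be the projection of $\Lambda_{\leq l}$ to the indices with $l_i=l$. Then $\sum_l\rk\Lambda_l=\rk\Lambda$. Put
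$$\tau_l:=\td(x^{\Lambda_l},y^{\Lambda_{l-1}}/E_{l-1}).$$
Let $(\tilde x,\tilde y)$ be generic in $W^\gr$ over $E$. The monomials $\tilde x^{\Lambda_{\leq l}},\tilde y^{\Lambda_{\leq l-1}}$ involve only coordinates of level at most $l$, and they have transcendence degree $\tau_l$ over the field generated by $E$ and the coordinates of smaller level. Hence $\td(\tilde x^\Lambda,\tilde y^\Lambda/E)\geq\sum_l\tau_l$.

Now change coordinates within each level so that $\rk\Lambda_l$ of the basis vectors of level $l$ span $\Lambda_l\otimes\QQ$. Lower the level of these basis vectors by one, for all $l$ simultaneously, and reorder. In the new grading, $\td(E_{l-1}/K)$ has increased by $\tau_l$, and $|\{i:l_i<l\}|$ has increased by $\rk\Lambda_l$. So $\Phi$ has changed by $\sum_l\tau_l-\rk\Lambda$. This is non-negative by minimality, and thus $W^\gr$ is rotund.

\emph{Step 3: a non-zero graded determinant.} The forms $d\tilde y_i/\tilde y_i-\nu\,d\tilde x_i/\tilde x_i$ on $W^\gr$ are linearly independent. Otherwise some non-zero derivation of $L:=E(\tilde x,\tilde y)$ over $E$ annihilates all of them. Let $C$ be its field of constants and let $\Lambda$ be as in Lemma \ref{lem_ax}. That lemma gives $\td(L/C)\geq k-\rk\Lambda+1$, and rotundity gives $\td(C/E)\geq\rk\Lambda$. This contradicts $\td(L/E)=k$.

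The forms therefore remain independent when $\nu$ is replaced by a suitable positive integer $n_0$. Then $\tilde y/\tilde x^{n_0}$ is dominant on $W^\gr$. By Fact \ref{fact_trop}, there are $\sigma_l\in\Sigma(X_l)$ such that
\begin{equation}\label{eq_graded}
\det(M(n_0)V^\gr)\neq0
\end{equation}
for any matrix $V^\gr$ whose columns are the union of bases of the $\sigma_l$. We give the columns that come from $\sigma_l$ the level $l$.

\emph{Step 4: proof of (i).} By Fact \ref{fact_trop}(i), $\sigma_l$ comes from a valuation $v_l$ on $E_l$ that is trivial on $E_{l-1}$. It has rational rank $e_l$, so its residue field is $E_{l-1}$. Composing the corresponding places gives a valuation $v$ on $E$ that is trivial on $K$. The groups $\Gamma_l:=v(E_l^\times)$ form a chain of $\QQ$-vector spaces, and $\Gamma_l/\Gamma_{l-1}$ is the value group of $v_l$. Express the values of the $2k$ coordinates in a basis adapted to this chain. We obtain a rational $2k\times k$ matrix $V$ whose columns span an element $\sigma$ of $\Sigma(W)$. A row of level $l$ has non-zero entries only in columns of level at most $l$. Keeping only the entries whose row and column have the same level gives a matrix $V^\gr$ as in Step 3.

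In $M(t)V$, multiply the $i$-th row by $t^{-l_i-1}$ and each column of level $l$ by $t^l$. By \eqref{eq_Phi}, this multiplies the determinant by $t^{-\Phi}$. As $t\to\infty$, the resulting matrix tends to $M(1)V^\gr$. The same operation turns $M(t)V^\gr$ into exactly $M(1)V^\gr$, so $\det(M(1)V^\gr)\neq0$ by \eqref{eq_graded}. Hence the integer polynomial $\det(M(t)V_\sigma)$ has degree $\Phi$, and (i) follows.
\end{proof}

\subsection{Solutions at the boundary}

\noindent Proposition \ref{prop_normal} shows that $u=c$ has many solutions for generic $c$. When $c$ is specialized to $1$, solutions can escape to infinity or fall into a proper subvariety. The following lemma says where this can happen. It serves the same purpose as the Mason--Stothers inequality does in one variable.

Let $\KK:=\prod_n\CC((s))/\UU$. This field contains $K$ and carries the map $x\mapsto x^\nu$, a valuation $v$ with values in ${}^*\ZZ$, and the derivation $\partial=s\,d/ds$. We have $v(\partial f)\geq v(f)$ for all $f$.

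\begin{lemma}\label{lem_boundary}
Let $A\subseteq\prod_nk_n/\UU$ be a closed subfield of $K$, let $1\leq j\leq k$, and let $c=(c_{j+1},\dots,c_k)$ be as in Lemma \ref{lem_generic}. Let $x,y\in(\KK^\times)^k$ and put $u_i:=y_i/x_i^\nu$. Assume that:
\begin{enumerate}[(i)]
\item $\td(x,y/A)\leq k$;
\item $u_i=1$ for $i<j$, $u_i=c_i$ for $i>j$, and $m:=v(u_j-1)$ satisfies $0<m<\infty$;
\item $r\,v(x^\chi-a)<m$ for all non-zero $\chi\in\ZZ^j\times\{0\}$, all $a\in A^\times$, and all standard integers $r\geq1$.
\end{enumerate}
Then $v$ is trivial on $A(x,y)$.
\end{lemma}
\begin{proof}
Let $v'$ be the coarsening of $v$ by the convex subgroup of all $\gamma$ with $r|\gamma|<m$ for every standard $r$. Then $v'(u_j-1)>0$. Let $L$ be the fraction field of the graded ring of $(\KK,v')$, and write $\ini(f)\in L$ for the initial form of $f\in\KK^\times$. We identify $K$ with its image in $L$.

The derivation $\partial$ preserves the filtration by $v'$, so it induces a derivation of $L$. Let $C\supseteq K$ be its field of constants. The logarithmic derivative of $\ini(f)$ is the $v'$-residue of $\partial f/f$. If $v(f)\neq0$, then $\partial f/f$ has the non-zero constant term $v(f)$. If $v(f)=0$, then $v(\partial f/f)=v(f-f(0))$. Consequently
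\begin{equation}\label{eq_constant}
\ini(f)\in C\iff v(f)=0\text{ and }v'(f-f(0))>0,
\end{equation}
and in this case $\ini(f)=f(0)\in K$.

Let $E\subseteq L$ be the field generated by the initial forms of the non-zero elements of $A(x,y)$. Taking the part of lowest degree of an algebraic relation over $A$ shows that $\td(E/A)\leq\td(x,y/A)\leq k$. By (ii) we have $v'(\partial u_i/u_i)>0$ for all $i$. So $\ini(x)$ and $\ini(y)$ satisfy the hypothesis of Lemma \ref{lem_ax} with $t=\nu$. Let $\Lambda:=\{\chi:\ini(x^\chi)\in C\}$. For $\chi\in\Lambda$, the elements $z_\chi:=\ini(x^\chi)$ and $w_\chi:=\ini(y^\chi)$ lie in $K$. Comparing constant terms gives
$$w_\chi=c^\chi\,\theta(z_\chi),\qquad\text{where }c^\chi:=\prod\nolimits_{i>j}c_i^{\chi_i}.$$
Let $z$ and $w$ be the tuples of these elements for a basis of $\Lambda$. We claim that
\begin{equation}\label{eq_arith}
\td(z,w/A)\geq\rk\Lambda.
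\end{equation}
Put $\Lambda_A:=\{\chi\in\Lambda:z_\chi\in A\}$ and $\rho:=\rk\Lambda_A$. By (iii) and \eqref{eq_constant}, $\Lambda_A$ meets $\ZZ^j\times\{0\}$ trivially. The monomials $c^\chi$ with $\chi\in\Lambda_A$ thus form a group of rank $\rho$, and they lie in $A(w)$. Hence $\td(c/A(z,w))\leq k-j-\rho$. On the other hand, Lemma \ref{lem_generic} gives
$$\td(c,z,w/A)=\td(c,z,\theta(z)/A)\geq(\rk\Lambda-\rho)+(k-j).$$
This proves \eqref{eq_arith}.

If $E\not\subseteq C$, then $\td(E/C)\geq k-\rk\Lambda+1$ by Lemma \ref{lem_ax}. Since $z$ and $w$ lie in $E\cap C$, \eqref{eq_arith} then gives $\td(E/A)\geq k+1$, a contradiction. So $E\subseteq C$, and $v$ is trivial on $A(x,y)$ by \eqref{eq_constant}.
\end{proof}

\subsection{Solving the equations}

\begin{proof}[Proof of Proposition \ref{prop_rich}]
Every countable subset of $K$ lies in some $\prod_nk_n/\UU$ with countable algebraically closed fields $k_n$. So (R3) follows from Lemma \ref{lem_generic}.

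For (R2), let $A$ and $W$ be given. Enlarging $A$, we may assume that $\nu\in A$. Choose coordinates and $\Phi$ as in Proposition \ref{prop_normal}. Fix representatives of the elements of $A$, and let $k_n\subseteq\CC$ be a countable algebraically closed field that contains their $n$-th terms. Choose $c_{1,n},\dots,c_{k,n}$ algebraically independent over $k_n$. Call a nonstandard integer \emph{negligible} if its ratio to $\nu^\Phi$ is infinitesimal. Let $d$ be the nonstandard integer represented by the degrees of $u$ on the $W_n$. By Proposition \ref{prop_normal}(i), $d$ is not negligible.

The form $\bigwedge_i(dy_i/y_i-\nu\,dx_i/x_i)$ on $W$ is defined over $A$, and it is non-zero because $d>0$. Call $O\subseteq W$ \emph{good} if it is a non-empty smooth principal open subset, defined over $A$, on which this form does not vanish. Then $u$ is \'etale on $O_n$ for almost all $n$. For $0\leq j\leq k$, let $N_j(O)$ be the nonstandard integer that counts the points of $O_n$ with
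$$u_1=\dots=u_j=1,\qquad u_i=c_{i,n}\quad(i>j).$$
We prove by induction on $j$ that $d-N_j(O)$ is negligible for every good $O$. For $j=0$ we have $N_0(O)=d$, because the point $(c_{i,n})_i$ is generic over $k_n$.

Let $j\geq1$. The equations $u_i=1$ for $i<j$ and $u_i=c_{i,n}$ for $i>j$ define a smooth curve $\Cc_n\subseteq O_n$, which may be reducible. Let $\overline\Cc_n$ be its smooth completion. The function $u_j$ is \'etale on $\Cc_n$. Since $c_{j,n}$ is transcendental over a field of definition of $\Cc_n$, the degree of $u_j$ is $N_{j-1}(O)$. Let $Z$ be the ultraproduct of the sets of zeros of $u_j-1$ on the $\overline\Cc_n$. Give $p\in Z$ the mass $m_p:=\ord_p(u_j-1)$. The total mass is $N_{j-1}(O)$. The zeros that lie in $\Cc_n$ are simple, and there are $N_j(O)$ of them. We must show that the set $B$ of the remaining zeros has negligible mass.

For non-zero $\chi\in\ZZ^j\times\{0\}$, $a\in A^\times$ and standard $r\geq1$, let
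$$B_{\chi,a,r}:=\{p\in Z:r\ord_p(x^\chi-a)\geq m_p\},$$
where the zero function has infinite order.

\begin{claim}
Each $B_{\chi,a,r}$ has negligible mass.
\end{claim}
\begin{proof}[Proof of the claim]
Since $W$ is free, $O':=O\cap\{x^\chi\neq a\}$ is good. The components of $\Cc_n$ on which $x^\chi-a$ vanishes identically carry mass at most $N_{j-1}(O)-N_{j-1}(O')$. This is negligible by the induction hypothesis.

On the other components, the mass of $B_{\chi,a,r}$ is at most $r$ times the degree of $x^\chi$ on $\Cc_n$. This degree is the number of points of $\Cc_n$ at which $x^\chi$ takes a generic value. These are isolated points in one fibre of the map
$$(u_1,\dots,u_{j-1},x^\chi,u_{j+1},\dots,u_k)\colon O_n\to G^k.$$
A map between complex manifolds of equal dimension is open near an isolated point of a fibre, so the number of such points is at most the degree of the map. That degree is negligible by Proposition \ref{prop_normal}(ii).
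\end{proof}

Suppose that the mass of $B$ is not negligible. Then no finite union of sets $B_{\chi,a,r}$ covers $B$. All these sets are internal, and there are countably many of them. By $\aleph_1$-saturation, some $p=(p_n)\in B$ lies in none of them. Expanding the coordinates in a local parameter at $p_n$ gives a point $(x,y)\in O(\KK)$. It satisfies the three hypotheses of Lemma \ref{lem_boundary}, so $v$ is trivial on $A(x,y)$. In particular, the coordinates and the function that defines $O$ in $W$ are units at $p_n$ for almost all $n$. This means that $p_n\in\Cc_n$, contrary to $p\in B$. The induction is complete.

Taking $j=k$, we find $N_k(O)>0$, so every good $O$ contains a point $(x,\theta(x))$. There are countably many good sets. They are closed under finite intersections, and every non-empty open subset of $W$ defined over $A$ contains one of them. By saturation, some $(x,\theta(x))$ lies in all of them, and this point is generic in $W$ over $A$.
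\end{proof}

\noindent This completes the proof of Theorem \ref{thm_char}, and with it the proofs of Theorems A, B and C.

\end{document}
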